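\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\Found}{\mathcal{F}}
\newcommand{\listing}{(k,\ell)\text{-}\mathsf{Clique}\text{-}\mathsf{Listing}}

\title{Output-Sensitive Clique Listing Without Recursion\\
or: Listing Cliques from the Cliques Found So Far}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_j$ be the number of $j$-cliques in a graph. Dalirrooyfard, Mathialagan, Vassilevska Williams and Xu [STOC'24] showed how to list the $k$-cliques, given the $\ell$-cliques, for any constants $1\le \ell<k$. When the matrix multiplication exponent $\omega$ is $2$ and $\Delta_k$ is large, their algorithm takes time
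\[
\tO\Bigl(\Delta_\ell^{\frac{2}{\ell(k-\ell)}}\,\Delta_k^{1-\frac{2}{k(k-\ell)}}\Bigr).
\]
It alternates between a dense and a sparse routine, recurses on both $k$ and $\ell$, and is analyzed by two inductions.

We give a short proof of their theorem for all $k$, $\ell$ and $\omega$, with the same exponents and the same explicit thresholds on $\Delta_k$. The algorithm has no recursion. It uses the cliques found so far to decide where to look for more, and its correctness comes down to choosing the largest of $k-1$ numbers. The same proof gives the displayed running time with no assumption on $\omega$, above a higher threshold on $\Delta_k$.
\end{abstract}

\section{Introduction}

Listing the $k$-cliques of a graph, for a constant $k\ge3$, is a basic task in graph algorithms. Chiba and Nishizeki \cite{CN85} do it in $O(m^{k/2})$ time on graphs with $m$ edges, which matches the largest possible output. A single clique can be found much faster with matrix multiplication \cite{NP85}. An \emph{output-sensitive} algorithm aims for a running time between these extremes that depends on the number of cliques.

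Bj\"orklund, Pagh, Vassilevska Williams and Zwick \cite{BPVZ14} gave such algorithms for triangles. If $\omega=2$, they list $t$ triangles in $\tO(n^2+nt^{2/3})$ time on $n$ nodes, and in $\tO(m^{4/3}+mt^{1/3})$ time on $m$ edges. Dalirrooyfard, Mathialagan, Vassilevska Williams and Xu \cite{DMVX24} extended this to every $k$. They also allow the input to be measured by the number $\Delta_\ell$ of $\ell$-cliques for any $\ell<k$, so that $n=\Delta_1$ and $m=\Delta_2$ are special cases.

Their proof, the only one we know of, has several layers. A dense routine deletes edges that lie in few $k$-cliques, and a sparse routine deletes nodes of low degree after listing $(k-1)$-cliques in their neighborhoods. These two routines call each other, and a third reduces $(k,\ell)$ to $(k-1,\ell-1)$ and $(k,1)$. The analysis is an induction on $k$ followed by an induction on $\ell$. Each applies H\"older's inequality, optimizes a degree parameter, and then checks that the intended terms dominate, separately for $\omega=2$ and $\omega>2$.

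\begin{question}
Is there a direct argument that handles all $k$, $\ell$ and $\omega$ at once?
\end{question}

\subsection{Our Contributions}

We give such an argument. Table~\ref{tab:compare} compares it with the original one.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & \textbf{Proof in \cite{DMVX24}} & \textbf{This paper}\\ \hline\hline
Algorithm & three recursive routines & one loop\\
Role of $\ell$ & a second recursion & the initial weights\\
Runtime & two inductions with H\"older's inequality & a sum of weights\\
Threshold & several cases & one monotone sequence\\
Shared tool & witnesses for matrix products & the same (Lemma~\ref{lem:witness})
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\paragraph{A simple proof of the listing theorem.}
The following is the main theorem of \cite{DMVX24} (Theorems 5.4 and 5.10 of the arXiv version). We write the exponent in different notation and check in Section~\ref{sec:conseq} that it is the same.

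\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $1\le\ell<k$. Let $e_1=0$, and let
\[
e_i=\frac{(3-\omega)e_{i-1}+i-1}{1+(i-2)(\omega-2)}\quad(i\ge2),
\qquad
\frac1{\alpha_{k,\ell}}=(k-\ell)\sum_{i=k-\ell+1}^{k}\frac{e_i}{i(i-1)} .
\]
There is a constant $\gamma_{k,\ell}<k/\ell$ such that, given a graph and its $\ell$-cliques, all $k$-cliques can be listed with high probability in time
\[
\tO\bigl(\Delta_\ell^{\alpha_{k,\ell}}\,t^{1-\ell\alpha_{k,\ell}/k}\bigr),
\qquad\text{where } t=\max\{\Delta_k,\Delta_\ell^{\gamma_{k,\ell}}\}.
\]
For $\ell=1$ one can take $\gamma_{k,1}=k\bigl(1-\frac{3-\omega}{k-\alpha_{k,1}}\bigr)$. If $\omega=2$, then $\alpha_{k,\ell}=\frac{2}{\ell(k-\ell)}$ and one can take $\gamma_{k,\ell}=\frac{k(k^2-2k-1)}{\ell(k^2-k-\ell-1)}$.
\end{theorem}

The proof gives a single formula for $\gamma_{k,\ell}$, valid for every $\ell$ and $\omega$; see~\eqref{eq:params}.

\paragraph{Removing the assumption $\omega=2$.}
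It is noted in \cite{DMVX24} that rectangular matrix multiplication would improve the exponents. In our proof this only changes two constants, and it gives the following.

\begin{theorem}\label{thm:uncond}
Fix $k\ge3$ and $1\le\ell<k$. Whatever the value of $\omega$, there is a constant $\gamma'_{k,\ell}<k/\ell$ such that, given a graph with $\Delta_k\ge\Delta_\ell^{\gamma'_{k,\ell}}$ and its $\ell$-cliques, all $k$-cliques can be listed with high probability in time
$\tO\bigl(\Delta_\ell^{\frac{2}{\ell(k-\ell)}}\Delta_k^{1-\frac{2}{k(k-\ell)}}\bigr)$.
\end{theorem}

\paragraph{Scope.}
The paper \cite{DMVX24} also has detection algorithms, refinements for smaller outputs, and a matching lower bound under the Exact-$k$-Clique hypothesis. These are separate theorems, and we do not reprove them. Alman and Vassilevska Williams \cite{AV26} have since refuted that hypothesis, so we make no claim of optimality.

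\subsection{Our Techniques}

This overview is informal. Take $\omega=2$ and let $t=\Delta_k$. Up to an additive term that we ignore for now, matrix multiplication finds $\lambda$ cliques through every edge of an $r$-node graph in time $\lambda r^2$.

\paragraph{Every clique can be found cheaply from one of its subsets.}
Suppose we knew, for each node set $S$, the number $w(S)$ of $k$-cliques containing it. Build a $k$-clique $K$ one node at a time, always choosing the node of $K$ that makes $w$ smallest. This gives values $t=w_0\ge w_1\ge\dots\ge w_k=1$. Let $S$ be the first $j$ nodes. The rest of $K$ lies among the nodes $v$ with $w(S\cup\{v\})\ge w_{j+1}$, and there are only $O(w_j/w_{j+1})$ of these. The next two nodes form an edge that completes $S$ to only $w_{j+2}$ cliques. So we can find $K$ from $S$ in time
\[
\Bigl(\frac{w_j}{w_{j+1}}\Bigr)^2w_{j+2}=w(S)\cdot\frac{w_jw_{j+2}}{w_{j+1}^2}.
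\]
The logarithm of the last fraction is a second difference of $j\mapsto\log w_j$. For a typical clique we have $w_\ell\gtrsim t/\Delta_\ell$. Compare $\log w_j$ with the parabola through $(0,\log t)$, $(\ell,\log(t/\Delta_\ell))$ and $(k,0)$, whose second difference is $\log s$ for
\[
s=(\Delta_\ell^{k/\ell}/t)^{\frac{2}{k(k-\ell)}} .
\]
Where the sequence rises furthest above the parabola, its second difference is at most $\log s$. It therefore suffices to spend time about $s\cdot w(S)$ on every set $S$. The total is $\tO(st)$, which is the desired bound.

\paragraph{The counts need not be known.}
We let $w(S)$ count only the cliques found so far. We also add weight $t/\Delta_\ell$ for each $\ell$-clique containing $S$, which makes $w_\ell\ge t/\Delta_\ell$ hold for every $K$. If the search above misses $K$, it has found enough other cliques to double the count of some subset of $K$. This can happen only $O(\log t)$ times.

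\paragraph{Related ideas.}
Lemma~\ref{lem:witness} is the standard sampling method for witnesses of matrix products \cite{AGMN92,Sei95,GKL09}. It is also the core of the dense routines of \cite{BPVZ14,DMVX24}, and searching within common neighborhoods comes from their sparse routines. Splitting by degree around a matrix product goes back at least to \cite{AYZ97}. The doubling argument resembles Clarkson's iterative reweighting \cite{Cla95}, and the join algorithm of \cite{AC26} is also guided by local inequalities for a size function on subsets. Bringmann, Fischer and Wang \cite{BFW26} use Coppersmith's algorithm to avoid assuming $\omega=2$ in another listing problem, as we do in Theorem~\ref{thm:uncond}. To our knowledge, Algorithm~\ref{alg:main} and its analysis are new.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the witness lemma. Section~\ref{sec:listing} gives the algorithm, chooses its parameters, and derives both theorems. Apart from matrix multiplication, the only outside result we use is the Kruskal--Katona bound on the number of cliques.

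\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The integers $k\ge3$ and $1\le\ell<k$ are constants. We write $\Delta=\Delta_\ell$, and we assume $\Delta\ge2$. We write $\Delta_\ell(S)$ for the number of $\ell$-cliques containing a node set $S$, and $S+v$ for $S\cup\{v\}$. The notation $\tO$ hides powers of $\log\Delta$, and ``with high probability'' means with probability $1-\Delta^{-C}$ for any desired constant $C$. Powers of two start at $1$. We work on a word RAM and, as usual, ignore the rounding of real parameters.

\paragraph{Matrix multiplication.}
Let $\MM(r,b,r)$ be the time to multiply an $r\times b$ matrix by a $b\times r$ matrix, where the dimensions and the integer entries are polynomially bounded in $\Delta$. Following \cite{DMVX24}, we take $\omega\in[2,3)$ with $\MM(r,r,r)=\tO(r^\omega)$. If $\omega$ is instead defined as an infimum, read $\tO$ as also hiding factors $\Delta^{o(1)}$.

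Call a pair $(\delta,a)$ with $\delta\ge0$ and $0<a\le1-\delta$ \emph{admissible} if
\begin{equation}\label{eq:mm}
\MM(r,b,r)=\tO\bigl(r^2b^{\delta}+r^{2-a}b\bigr)\qquad\text{for all } r,b\ge1 .
\end{equation}
We use two such pairs.
\begin{itemize}
\item The pair $(\omega-2,\,3-\omega)$ is admissible. Cutting into square blocks gives time $\tO((r/b)^2b^\omega)$ if $b\le r$, and $\tO((b/r)r^\omega)$ if $b\ge r$.
\item The pair $(0,\,0.172)$ is admissible. Coppersmith \cite{Cop82} proved that $\MM(r,r^{0.172},r)=\tO(r^2)$, and we cut the middle dimension into pieces of that length.
\end{itemize}
Fix an admissible pair from now on.

\subsection{Problem Definition}

\begin{definition}[$\listing$]
The input is a graph $G$ together with a list of all its $\ell$-cliques. The output is a list of all its $k$-cliques.
\end{definition}

If $\ell\ge2$, we replace $G$ by the union of the listed cliques, which loses no $k$-clique. So $G$ has at most $\ell\Delta$ nodes. We can test adjacency in $\tO(1)$ time, after preprocessing that takes $\tO(\Delta)$ time if $\ell\ge2$ and $\tO(\Delta^2)$ time if $\ell=1$. By the Kruskal--Katona theorem \cite{Kru63,Kat68}, every graph satisfies $\Delta_k\le\Delta^{k/\ell}$.

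\subsection{Listing Cliques Through Every Edge}

For $2\le i\le k$, define
\[
F_i(r,\lambda)=r^{2+(i-2)\delta}\lambda^{1-\delta}+r^{i-a}.
\]

\begin{lemma}\label{lem:witness}
Let $H$ be an $r$-node induced subgraph of $G$, let $2\le i\le k$, and let $\lambda\ge1$. In time $\tO(F_i(r,\lambda))$ we can output a set of $i$-cliques of $H$ that, with high probability, has the following property. For every edge of $H$, the set contains either all $i$-cliques of $H$ through that edge or at least $\lambda$ of them.
\end{lemma}

\begin{proof}
Round $\lambda$ up to an integer. If $\lambda\ge r^{i-2}$, and in particular if $i=2$, then $F_i(r,\lambda)\ge r^i$ and we use exhaustive search. Otherwise, list the $(i-2)$-cliques of $H$ exhaustively, and let $M\le r^{i-2}$ be their number. We may assume $M\ge1$. A \emph{witness} for an edge $uv$ is an $(i-2)$-clique that forms an $i$-clique with $u$ and $v$.

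A \emph{trial of width $b$} draws $(i-2)$-cliques $C_1,\dots,C_b$ independently and uniformly. Set $A[u,h]=1$ if $u$ is adjacent to every node of $C_h$, and $A[u,h]=0$ otherwise. Compute $AA^T$ and $A\,\mathrm{diag}(1,\dots,b)A^T$. If the first product has entry $1$ at an edge $uv$, then the second has the index $h$ of a witness there, and we output $C_h+u+v$. We run $\Theta(\lambda\log\Delta)$ trials for each power of two $b\le r^{i-2}/\lambda$. By~\eqref{eq:mm}, this takes $\tO(F_i(r,\lambda))$ time.

Consider an edge with $c\ge1$ witnesses, and let $c'=\max\{c,\lambda\}$. Let $b$ be the least power of two with $b\ge M/(4c')$. Either $b=1$ or $b<M/(2c')$, so this width is tried and $(b-1)c/M\le1/2$. A trial of width $b$ reports any given witness for this edge with probability
\[
\frac bM\Bigl(1-\frac cM\Bigr)^{b-1}\ge\frac1{8c'},
\]
and these events are disjoint. Form $\min\{c,\lambda\}$ disjoint groups of witnesses, each of size at least $c'/(2\lambda)$. A trial reports a member of any given group with probability at least $1/(16\lambda)$. By a union bound, with high probability a member of every group of every edge is reported.
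\end{proof}

\section{Listing in Graphs with Many \texorpdfstring{$k$}{k}-Cliques}\label{sec:listing}

The algorithm is given a target $t\le\Delta^{k/\ell}$ and looks for $\min\{t,\Delta_k\}$ cliques. It compares the weight of each $(k-i)$-node set with a reference value $D_i$. The index $i$ always counts the nodes still missing from a $k$-clique.

\begin{definition}\label{def:profile}
A \emph{profile} for $t$ is a sequence of reals $D_0,\dots,D_k\ge1$ with
\[
D_0=1,\qquad D_{k-\ell}=t/\Delta,\qquad D_k=t .
\]
Write $N_i=D_i/D_{i-1}$. The profile has \emph{overhead} $s\ge1$ if $F_i(N_i,D_{i-2})\le 2sD_i$ for all $2\le i\le k$.
\end{definition}

\subsection{Algorithm}

Algorithm~\ref{alg:main} keeps a set $\Found$ of the $k$-cliques found so far. For a node set $S$, let $f(S)$ be the number of members of $\Found$ containing $S$, and define its \emph{weight} by
\[
w(S)=f(S)+\frac t\Delta\cdot\Delta_\ell(S).
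\]

\begin{algorithm}[ht]
\caption{Listing $\min\{t,\Delta_k\}$ $k$-cliques.}\label{alg:main}
\textbf{Input:} A graph $G$, its $\ell$-cliques, a target $t$, and a profile $D_0,\dots,D_k$ for $t$.\\
\textbf{Output:} A set $\Found$ of $k$-cliques of $G$.\\
\textbf{The Algorithm:} Start with $\Found=\emptyset$ and perform $\lceil2^k\log_2t\rceil+1$ rounds of the following.
\begin{enumerate}
\item If $|\Found|\ge t$, stop. Otherwise compute all nonzero weights, and keep them fixed for this round.
\item For every $i\in\{2,\dots,k\}$, every power of two $\mu\le2t$, and every $(k-i)$-node set $S$ with $0<w(S)\le2\mu D_i$:
\begin{enumerate}
\item Let $U=\{v\notin S: w(S+v)\ge\mu D_{i-1}\}$.
\item Apply Lemma~\ref{lem:witness} to $G[U]$, with clique size $i$ and $\lambda=4\mu D_{i-2}$.
\item Add $S\cup Q$ to $\Found$ for every $i$-clique $Q$ that it returns.
\end{enumerate}
\end{enumerate}
\end{algorithm}

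A set of positive weight is a clique, so every set added to $\Found$ is a $k$-clique. Weights can only decrease when nodes are added to a set. The weights of a round are computed when $|\Found|<t$, so double counting gives
\begin{equation}\label{eq:weights}
w(\emptyset)\le2t,\qquad \sum_Sw(S)\le2^{k+1}t,\qquad \sum_{v\notin S}w(S+v)\le k\,w(S).
\end{equation}

\begin{proposition}\label{prop:alg}
If the profile has overhead $s$, then Algorithm~\ref{alg:main} runs in $\tO(st)$ time, and with high probability it outputs at least $\min\{t,\Delta_k\}$ distinct $k$-cliques.
\end{proposition}

\begin{proof}
\textbf{Correctness.} With high probability all calls to Lemma~\ref{lem:witness} succeed, and we assume that they do. Suppose that at the end $|\Found|<t$ and some $k$-clique $K$ is not in $\Found$. We show that every round doubles $f(T)$ for some $T\subseteq K$.

Fix a round. Define a chain $\emptyset=S_k\subset S_{k-1}\subset\dots\subset S_0=K$ by $S_{j-1}=S_j+v$, where $v\in K\setminus S_j$ minimizes $w(S_j+v)$. Let $\rho_j=w(S_j)/D_j$. Then
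\[
\rho_k\le2,\qquad \rho_{k-\ell}\ge1,\qquad \rho_0=0,
\]
because $w(\emptyset)\le2t$, the set $S_{k-\ell}$ is an $\ell$-clique, and $K\notin\Found$. Let $\rho_{i-1}$ be the largest of $\rho_1,\dots,\rho_{k-1}$. It lies in $[1,2t]$, so there is a power of two $\mu\le2t$ with $\mu\le\rho_{i-1}<2\mu$. Hence $\rho_j\le2\mu$ for all $0\le j\le k$.

In particular, $0<w(S_{i-1})\le w(S_i)\le2\mu D_i$, so the round processes $S=S_i$ with this $\mu$. By the choice of the chain, every $v\in K\setminus S$ satisfies
\[
w(S+v)\ge w(S_{i-1})\ge\mu D_{i-1}.
\]
Thus $K\setminus S$ is an $i$-clique of $G[U]$. Let $T=S_{i-2}$, so that $T\setminus S$ is an edge of this clique. Since $K$ is never found, the call does not return all $i$-cliques through this edge. It therefore returns at least $4\mu D_{i-2}\ge\max\{2,2w(T)\}$ of them. So the round raises $f(T)$ to at least $2$, and to at least twice its old value.

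The clique $K$ has $2^k$ subsets, so one of them serves as $T$ in more than $\log_2t$ rounds. For that subset, $f(T)>t$ at the end. This contradicts $|\Found|<t$.

\medskip\noindent
\textbf{Runtime analysis.} Consider one call, and let $x=w(S)/(2\mu D_i)\le1$. By~\eqref{eq:weights},
\[
|U|\le \frac{k\,w(S)}{\mu D_{i-1}}=2kxN_i .
\]
Both terms of $F_i(r,\lambda)$ have exponent at least $1$ in $r$ and at most $1$ in $\lambda$. Since $x\le1\le\mu$, the cost of the call is, up to logarithmic factors,
\[
F_i(2kxN_i,\,4\mu D_{i-2})=O\bigl(x\mu\,F_i(N_i,D_{i-2})\bigr)=O(x\mu sD_i)=O(s\,w(S)).
\]
By~\eqref{eq:weights}, the sum over all $S$ is $O(st)$. There are $O(\log t)$ rounds and $O(\log t)$ values of $\mu$.

Only $O(t+\Delta)$ sets have nonzero weight, and $\Delta\le t$ because $D_{k-\ell}\ge1$. So computing the weights and the sets $U$ takes $\tO(t)$ time. The preprocessing also fits: if $\ell=1$, then $\Delta^2=N_k^2\le F_k(N_k,D_{k-2})\le2st$.
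\end{proof}

It remains to choose a profile.

\subsection{An Example: \texorpdfstring{$\omega=2$}{omega = 2}}

This subsection only illustrates the general choice. If $\omega=2$, then $F_i(r,\lambda)=\lambda r^2+r^{i-1}$. Take $N_i=N/s^{k-i}$, the expected size of the common neighborhood of $k-i$ nodes in a random graph with $N$ nodes and edge probability $1/s$. Then $N_i^2D_{i-2}=sD_i$ for every $i$. The conditions on $D_k$ and $D_{k-\ell}$ become
\[
t=N^k/s^{\binom k2},\qquad \Delta=N^\ell/s^{\binom\ell2},
\]
which give $s=(\Delta^{k/\ell}/t)^{\frac2{k(k-\ell)}}$. The term $r^{i-1}$ is affordable when $N^{k-1}\le st$, and this is the threshold in Theorem~\ref{thm:main}.

\subsection{Analysis for All \texorpdfstring{$k$, $\ell$ and $\omega$}{k, l and omega}}

Let $e_1=0$, and for $i\ge2$ let
\[
e_i=\frac{(1-\delta)e_{i-1}+i-1}{1+(i-2)\delta},\qquad q_i=\frac{e_i-e_{i-1}}{i-1}.
\]
The recurrence can be rewritten as
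\begin{equation}\label{eq:rec}
\delta e_i+(1-\delta)q_i=1 .
\end{equation}
We have $q_2=1$, and subtracting consecutive instances of~\eqref{eq:rec} gives $q_i=\frac{1-\delta}{1+(i-2)\delta}\,q_{i-1}$ for $i\ge3$. So every $q_i$ is positive, and $1=e_2<e_3<\cdots$. Define $\alpha$, $\eta$ and $\gamma$ by
\begin{equation}\label{eq:params}
\frac1\alpha=(k-\ell)\sum_{i=k-\ell+1}^k\frac{e_i}{i(i-1)},\qquad
\eta=\frac{k(e_k-1)}a-e_k,\qquad
\frac1\gamma=\frac\ell k+\frac1{\alpha\eta}.
\end{equation}
Replacing each $e_i$ by $1$ in the sum shows that $\ell\alpha\le k$. Also $e_k-1\ge2q_3>1-\delta\ge a$, so $\eta=(k/a-1)(e_k-1)-1>k-a-1>0$. Hence $0<\gamma<k/\ell$.

\begin{lemma}\label{lem:profile}
If $\Delta^\gamma\le t\le\Delta^{k/\ell}$, there is a profile for $t$ with overhead $s=(\Delta/t^{\ell/k})^{\alpha}$.
\end{lemma}

\begin{proof}
The two bounds on $t$ say exactly that $t\ge s^\eta$ and $s\ge1$. Set $D_0=1$ and $D_k=t$, and define $D_{k-1},\dots,D_1$ by
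\begin{equation}\label{eq:D}
D_i^{1/i}=s^{\frac{e_i}{i(i-1)}}\,D_{i-1}^{1/(i-1)}\qquad(2\le i\le k).
\end{equation}
Multiplying these equations for $k-\ell<i\le k$ gives $t^{(k-\ell)/k}=s^{1/\alpha}D_{k-\ell}$, that is, $D_{k-\ell}=t/\Delta$.

Equation~\eqref{eq:D} is equivalent to $N_i^i=s^{e_i}D_i$, which also holds for $i=1$. Dividing $N_i^{i-1}=s^{e_i}D_{i-1}$ by $N_{i-1}^{i-1}=s^{e_{i-1}}D_{i-1}$ gives $N_i=s^{q_i}N_{i-1}$. So by~\eqref{eq:rec}, the first term of $F_i(N_i,D_{i-2})$ is
\[
(N_i^i)^\delta\,(N_i^2D_{i-2})^{1-\delta}=(s^{e_i}D_i)^\delta\,(s^{q_i}D_i)^{1-\delta}=sD_i .
\]

The second term is $N_i^{i-a}=\sigma_iD_i$, where $\sigma_i=s^{e_i}/N_i^a$. The sequence $\sigma_i$ is nondecreasing, since $\sigma_i/\sigma_{i-1}=s^{(i-1-a)q_i}\ge1$. From $t\ge s^\eta$ we get $N_k^a=(s^{e_k}t)^{a/k}\ge s^{e_k-1}$. Therefore $\sigma_i\le\sigma_k\le s$, and the second term is at most $sD_i$.

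Finally, we check that every $D_i$ is at least $1$. For $i\ge2$, the bound $\sigma_i\le s$ gives $N_i^a\ge s^{e_i-1}\ge1$, so $D_i\ge D_{i-1}$. Comparing the two terms at $i=3$ gives $N_3^{3-a}\le N_3^{2+\delta}D_1^{1-\delta}$. Since $a+\delta\le1$, this implies $D_1\ge1$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $(\delta,a)$ be admissible, and define $\alpha$ and $\gamma$ by~\eqref{eq:params}. For any given $t\in[\Delta^\gamma,\Delta^{k/\ell}]$, at least $\min\{t,\Delta_k\}$ $k$-cliques can be listed with high probability in time $\tO(\Delta^\alpha t^{1-\ell\alpha/k})$. Moreover, $\listing$ can be solved with high probability within this bound for $t=\max\{\Delta_k,\Delta^\gamma\}$, without knowing $\Delta_k$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:alg} applied to the profile of Lemma~\ref{lem:profile}. For the second, start with $t=\Delta^\gamma$ and keep doubling $t$, capping it at $\Delta^{k/\ell}$. Stop after the first run that returns fewer than $t$ cliques or has $t$ at the cap. Since $\Delta_k\le\Delta^{k/\ell}$, this run lists every $k$-clique. There are $O(\log\Delta)$ runs, each with $t\le\max\{2\Delta_k,\Delta^\gamma\}$, and the time bound is nondecreasing in $t$ because $\ell\alpha\le k$.
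\end{proof}

\subsection{Consequences}\label{sec:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $(\delta,a)=(\omega-2,3-\omega)$. The numbers $e_i$ are then those of Theorem~\ref{thm:main}, and $\alpha=\alpha_{k,\ell}$. If $\ell=1$, then $\alpha=k/e_k$, and
\[
\gamma=\frac{k\eta}{\eta+e_k}=k\Bigl(1-\frac{a\,e_k}{k(e_k-1)}\Bigr)=k\Bigl(1-\frac{3-\omega}{k-\alpha}\Bigr).
\]
If $\omega=2$, then $e_i=\binom i2$. Hence $\alpha=\frac2{\ell(k-\ell)}$ and $\eta=\frac k2(k^2-2k-1)$, which give
\[
\frac1\gamma=\frac\ell k\Bigl(1+\frac{k-\ell}{k^2-2k-1}\Bigr)=\frac{\ell(k^2-k-\ell-1)}{k(k^2-2k-1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Apply Theorem~\ref{thm:general} with $(\delta,a)=(0,0.172)$. Again $e_i=\binom i2$, so $\alpha=\frac2{\ell(k-\ell)}$.
\end{proof}

\paragraph{Agreement with the original exponent.}
In \cite{DMVX24} the exponent is written as $x_k/z_{k,\ell}$, where $x_2=2$, $y_2=1$, and
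\[
x_i=\tfrac i{i-1}\bigl(1+(i-2)(\omega-2)\bigr)x_{i-1},\qquad
y_i=(3-\omega)y_{i-1}+x_{i-1},\qquad
z_{k,\ell}=x_k\sum_{i=k-\ell+1}^k\frac{k-\ell}{i-1}\cdot\frac{y_i}{x_i}.
\]
The sequence $iy_i/x_i$ equals $1$ at $i=2$ and satisfies the recurrence for $e_i$. So $iy_i/x_i=e_i$, and $z_{k,\ell}/x_k=1/\alpha_{k,\ell}$.

For $\ell=1$, the bound of Theorem~\ref{thm:main} can be written for all values of $\Delta_k$ as
\[
\tO\bigl(n^{k-3+\omega}+n^{\alpha_{k,1}}\Delta_k^{1-\alpha_{k,1}/k}\bigr).
\]
Taking $k=4$ and $k=5$ recovers the bounds of \cite{DMVX24} in terms of $n$. If $\omega=2$, these are $\tO(n^3+n^{2/3}\Delta_4^{5/6})$ and $\tO(n^4+n^{1/2}\Delta_5^{9/10})$.

\end{document}
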